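\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\bases}{\mathrm{bases}}
\newcommand{\ssum}{\mathsf{sum}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}

\title{Nearly Tight Bounds for Matroid Optimization Problems\\ with a Linear Constraint}
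\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{matroid optimization problem with a linear constraint} (MOL), a linear objective is maximized or minimized over those independent sets, or bases, of a matroid that satisfy one linear inequality. Examples are \textsc{budgeted matroid independent set} and \textsc{constrained minimum basis of a matroid}. Doron-Arad, Kulik and Shachnai proved that no non-trivial MOL problem has a Fully PTAS. The fastest known schemes run in time $(1/\eps)^{O(1/\eps)}\cdot|I|^{O(1)}$, and the correct dependence on $\eps$ has been open.

We show that this dependence is $2^{\tilde\Theta(1/\sqrt\eps)}$ for every non-trivial MOL problem. Any randomized $(1+\eps)$-approximation needs $2^{\Omega(1/\sqrt\eps)}$ membership queries, and we give a deterministic scheme with running time $2^{\tilde O(1/\sqrt\eps)}\cdot|I|^{O(1)}$ that satisfies the linear constraint exactly. Under the Exponential Time Hypothesis, the exponent $1/2$ is also optimal when the matroid is part of the input. The scheme rests on a compression theorem for matroids on $N$ elements with $m$ colors. Given a function with values in $[0,1]$, every basis can be replaced by one that is described by $m\cdot\mathrm{polylog}\,N$ bits, has the same color counts and no larger weight, and changes the function by at most $\mathrm{polylog}\,N$.
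\end{abstract}

\section{Introduction}

A \emph{matroid} is a pair $M=(E,\cI)$, where $E$ is finite and $\cI$ is a nonempty family of \emph{independent} subsets of $E$. The family is closed under taking subsets, and any independent set can be extended by an element of any larger one. The maximal independent sets are the \emph{bases}. The greedy algorithm optimizes a linear function over the independent sets or the bases, but a single additional linear constraint makes the task NP-hard.

A basic example is \textsc{budgeted matroid independent set} (BM). Each element has a value $v(e)\ge0$ and a weight $w(e)\ge0$, and we look for an independent set $S$ of largest value $v(S)=\sum_{e\in S}v(e)$ subject to $w(S)\le L$. When all sets are independent, this is \textsc{knapsack}.

A solution is \emph{$(1+\eps)$-approximate} if its value is within a factor $1+\eps$ of the optimum $\OPT$. A randomized approximation algorithm must find such a solution with probability at least $1/2$ whenever a solution exists. An \emph{Efficient PTAS} does so for every $\eps>0$ in time $f(1/\eps)\cdot|I|^{O(1)}$, where $|I|$ is the size of the instance. It is a \emph{Fully PTAS} if $f$ is a polynomial.

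BM and its relatives have an Efficient PTAS \cite{HL04,DKS23,DSS26} and no Fully PTAS \cite{DKS24}. These results leave a wide range for $f$. The best upper bound is $(1/\eps)^{O(1/\eps)}$, which goes back to Hassin and Levin \cite{HL04}, and a lower bound of $\Omega(2^{\eps^{-1/4}})$ is announced in the discussion of \cite{DKS24}. In this paper we determine $\log f$ up to a polylogarithmic factor.

\subsection{Our Results}

We use the notation of \cite{DKS24}. A triple $P=(\opt,\cF,\triangleleft)\in\{\max,\min\}\times\{\IS,\bases\}\times\{\le,\ge\}$ defines the problem $P$-MOL:
\[
\opt\ v(S)\quad\text{s.t.}\quad S\in\cF(M),\quad w(S)\triangleleft L .
\]
Here $\IS(M)$ and $\bases(M)$ are the independent sets and the bases of $M$, and $v,w,L$ are nonnegative and rational. In \emph{oracle} $P$-MOL the matroid is accessed through membership queries. Let $\cQ$ be the set of all triples except the trivial one, $(\min,\IS,\le)$. Our main result is the following.

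\begin{theorem}\label{thm:main}
For every $P\in\cQ$ the following hold as $\eps\to0$.
\begin{enumerate}
\item[(a)] Every randomized $(1+\eps)$-approximation algorithm for oracle $P$-\textnormal{MOL} makes at least
\[
\exp\left(\left(\tfrac{\pi}{\sqrt3}-o(1)\right)\eps^{-1/2}\right)
\]
queries on some instance with at most $1/\eps$ elements and integer data bounded by $1/\eps^2$.
\item[(b)] Oracle $P$-\textnormal{MOL} has a deterministic $(1+\eps)$-approximation algorithm with running time
\[
2^{\eps^{-1/2}\log^{O(1)}(1/\eps)}\cdot|I|^{O(1)} .
\]
\end{enumerate}
\end{theorem}

Part (a) strengthens the main theorem of \cite{DKS24}. Part (b), which takes most of the work, shows that the exponent $1/2$ cannot be raised. Table~\ref{tab:results} gives the consequences for previously studied problems.

\begin{table}[htb]
\centering\small
\begin{tabular}{lll}
\toprule
Problem & Previous scheme & This paper\\
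\midrule
Budgeted Matroid Independent Set & $(1/\eps)^{O(1/\eps)}$ \cite{DSS26} & $2^{\tilde\Theta(1/\sqrt\eps)}$\\
Constrained Minimum Basis of a Matroid & $(1/\eps)^{O(1/\eps)}$ \cite{HL04,DSS26} & $2^{\tilde\Theta(1/\sqrt\eps)}$\\
Knapsack Cover with a Matroid & $(1/\eps)^{O(1/\eps)}$ \cite{DSS26} & $2^{\tilde\Theta(1/\sqrt\eps)}$\\
Constrained Minimum Spanning Tree & $(1/\eps)^{O(1/\eps)}$ \cite{HL04} & $2^{\tilde O(1/\sqrt\eps)}$\\
\bottomrule
\end{tabular}
\caption{The factor $f(1/\eps)$ in the running time. A tilde hides powers of $\log(1/\eps)$.}
\label{tab:results}
\end{table}

We derive the upper bound from a statement about colored matroids.

\begin{definition}
Let $\kappa:E\to[m]=\{1,\dots,m\}$ be a coloring of a matroid. Two bases are \emph{similar} if they have equally many elements of each color.
\end{definition}

\begin{theorem}\label{thm:color}
There are a constant $C$ and a deterministic algorithm with the following guarantee. The input $I$ is an oracle matroid with at most $N$ elements, where $N\ge4$, a coloring with $m$ colors, and rational functions $u:E\to[0,1]$ and $w:E\to\mathbb Q$. In time $2^{m\log^C N}\cdot|I|^{O(1)}$ the algorithm outputs a list of bases. For every basis $B$, the list contains a similar basis $B'$ with
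\[
w(B')\le w(B)\qquad\text{and}\qquad |u(B')-u(B)|\le\log^C N .
\]
\end{theorem}

\subsection{Technical Contribution}

Suppose that $\OPT=1$. The schemes of \cite{HL04,DSS26} color the elements by rounded value, guess the color counts, and solve a Lagrangian relaxation by matroid intersection. The error is the change in value along one exchange cycle. Such a cycle may visit every color, and so the colors have to be very narrow. Theorem~\ref{thm:color} reduces the error to polylogarithmically many color widths. Hence $\tilde O(1/\sqrt\eps)$ colors suffice for the elements of value at most $\sqrt\eps$. A solution has only $O(1/\sqrt\eps)$ other elements, and we enumerate these in a kernel of size $\eps^{-O(1)}$.

To prove Theorem~\ref{thm:color} we describe a basis gradually, through an ordered partition of most of the elements, which we call a \emph{frame}. Two steps alternate. First, if no short exchange cycle improves a cost function by much, then few bits specify a finer frame on which this cost is nearly constant. Second, we find a new such cost by sliding a ball in $\mathbb R^3$ until it touches the image of some basis. This may change the basis completely, but it hardly changes $u$ and $w$. Each repetition increases a determinant, and after $O(\log^2N)$ repetitions the frame decides half of the elements.

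Several ingredients come from earlier work. The first step uses region growing in digraphs \cite{Sey95}, amortized over deletions as in \cite{BGW20}, and combines it with the scaling of potentials, an idea of Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW22}. The passage from a minimal negative cycle to an exchange is standard in matroid intersection \cite[Chapter~41]{Sc03}. Destroying short cycles by generic weights, and then using the sparsity of graphs of large girth, follows Fenner, Gurjar and Thierauf \cite{FGT16}. The kernel is in the spirit of the representative sets of \cite{DKS23} and treats small elements as in \cite{RG96}. The lower bounds use the matroids and the hiding argument of \cite{DKS24}, with a more economical choice of values and weights.

\subsection{Implications of Our Results and Prior Work}

\paragraph{Budgeted Matroid Independent Set (BM):}
This is $(\max,\IS,\le)$-MOL. It has a PTAS \cite{BBGS11} and an Efficient PTAS \cite{DKS23}. The closest work to ours is by Doron-Arad, Shachnai and Shmerler \cite{DSS26}, who obtain $f=(1/\eps)^{O(1/\eps)}$ for all MOL problems. Our lower bound also applies to \textsc{budgeted matroid intersection} \cite{DKS23b}, which contains BM.

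\paragraph{Constrained Minimum Basis of a Matroid (CMB):}
This is $(\min,\bases,\le)$-MOL. Its graphic case is \textsc{constrained minimum spanning tree} \cite{RG96,HL04}. To our knowledge, Theorem~\ref{thm:main} gives the first scheme for this case that respects the budget and is subexponential in $1/\eps$.

\paragraph{Knapsack Cover with a Matroid (KCM):}
This is $(\min,\IS,\ge)$-MOL. The PTAS of \cite{CCNR13} was improved to an Efficient PTAS in \cite{DSS26}.

\paragraph{Exact Matroid Basis (EMB):}
Here a basis of a prescribed weight is sought. Proximity theorems give fixed-parameter algorithms for small integer weights \cite{ERW24} and for labels in a small group \cite{LOX26}. The values in a MOL instance need not lie on a coarse grid, and we do not use these results.

\paragraph{Organization:}
Section~\ref{sec:color} proves Theorem~\ref{thm:color}, and Section~\ref{sec:scheme} derives Theorem~\ref{thm:main}(b). Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(a) and its analogue for encoded matroids. Section~\ref{sec:discussion} discusses what remains open.

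\section{Short Descriptions of Colored Bases}\label{sec:color}

In this section we prove Theorem~\ref{thm:color}. Our procedures do not know the basis $B$. They read a string of \emph{advice}, which may depend on $B$, and in the end we try all strings. Logarithms are to base $2$. We may assume that $N$ exceeds a large constant and that $m\le N$. Let $n=|E|\le N$ and
\[
\lambda=\lceil\log N\rceil,\quad \Delta=3\lambda^5,\quad \Gamma=128\Delta^2,\quad H=(\Delta+1)\Gamma+\Delta,\quad \rho=\lambda^4H^3,\quad R=\lambda^3\rho .
\]
All these parameters are $\lambda^{O(1)}$, so any fixed product of them is smaller than $N$.

An \emph{exchange} of a basis $B$ is a pair $(x,y)$ with $x\in B$ and $y\notin B$ such that $B-x+y$ is a basis. We use the following fact \cite[Theorem~39.13]{Sc03}: if the exchanges of $B$ contain exactly one perfect matching between $X\subseteq B$ and $X'\subseteq E\setminus B$, then $(B\setminus X)\cup X'$ is a basis.

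\subsection{Frames}

\begin{definition}
A \emph{frame} is a sequence $F=(Q_1,\dots,Q_r)$ of disjoint subsets of $E$, called \emph{blocks}. The other elements are \emph{frozen}. A basis \emph{fits} $F$ if it has no exchange $(x,y)$ with $x\in Q_j$, $y\in Q_i$ and $i<j$. A \emph{refinement} of $F$ is obtained by freezing elements and splitting blocks into consecutive blocks.

A vector $z\in\{0,\pm1\}^E$ is \emph{balanced} if it vanishes on the frozen elements and sums to zero on each block and on each color. The \emph{cell} $\cC(F,B)$ is the set of bases $S$ for which $\mathbf 1_S-\mathbf 1_B$ is balanced.
\end{definition}

A \emph{potential} is a function $\phi:[m]\to\mathbb R$. For $c:E\to\mathbb R$ we write $c_\phi(e)=c(e)-\phi(\kappa(e))$ and $c(z)=\sum_e z_e\,c(e)$. The \emph{width} $\wid_F(c)$ is the least $W\ge0$ such that, for some potential $\phi$, the function $c_\phi$ varies by at most $W$ on every block. The width and an optimal potential can be found by linear programming.

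\begin{observation}\label{obs:frame}
Let $B$ fit $F$. Every basis in $\cC(F,B)$ is similar to $B$, fits $F$, and has the same cell. Every balanced $z$ satisfies $|c(z)|\le\wid_F(c)\cdot\|z\|_1/2$. Refining $F$ does not enlarge the cell or increase any width.
\end{observation}

\begin{proof}
Let $Y$ be the frozen set. Then $B$ fits $F$ exactly when, for every $i$, the set $Q_1\cup\dots\cup Q_i$ is spanned in $M/(B\cap Y)$ by its intersection with $B$. This depends only on $B\cap Y$ and on the numbers $|B\cap Q_i|$. For a balanced $z$ we have $c(z)=c_\phi(z)$, and its positive and negative entries can be paired inside the blocks. The rest is immediate.
\end{proof}

The next lemma lets us split a set while freezing few of its elements.

\begin{lemma}\label{lem:thin}
Let $V_0,\dots,V_\Delta\subseteq E$ be disjoint, with $V_0$ and $V_\Delta$ nonempty. Let $V_{<j}$ and $V_{>j}$ be the unions of the sets before and after $V_j$. Then some $V_j$ with $0<j<\Delta$ is \emph{thin}, that is, $|V_j|\le\lambda^{-4}\min\{|V_{<j}|,|V_{>j}|\}$.
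\end{lemma}

\begin{proof}
If $V_j$ is not thin, then adding it enlarges $V_{<j}$ or $V_{>j}$ by a factor greater than $1+\lambda^{-4}$. Since $(1+\lambda^{-4})^{\lambda^5}\ge N$, each of the two events occurs for at most $\lambda^5$ indices. But $\Delta-1>2\lambda^5$.
\end{proof}

\subsection{Refining a Frame}

We now show that the width of any cost function can be reduced to about the gain of one short move. The amount of advice does not grow with the number of scales in the costs. This is what allows us to meet the linear constraint exactly.

\begin{lemma}\label{lem:refine}
Let $B$ fit $F$, and let $c:E\to\mathbb Q$ have encoding size $N^{O(1)}$. There are a basis $B'\in\cC(F,B)$ with $|B'\setminus B|\le H$ and gain $g=c(B)-c(B')\ge0$, and refinements $F',F''$ of $F$, with the following properties.
\begin{enumerate}
\item $B$ fits $F'$ and $F''$. Each of them freezes at most $2n/\lambda^3$ further elements, and is computed in polynomial time from $F$, $c$ and $m\lambda^{O(1)}$ bits of advice.
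\item $\wid_{F'}(c)\le Hg$.
\item $\wid_{F''}(c)\le N^4g$ and $B'\in\cC(F'',B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale $c$ so that it is integral. Let $G$ be the directed multigraph on the colors that has an arc from $\kappa(x)$ to $\kappa(y)$ for each exchange $(x,y)$ of $B$ inside a block of $F$. The \emph{cost} of this arc is $c(y)-c(x)$, and its \emph{$\phi$-cost} is $c_\phi(y)-c_\phi(x)$. The two have the same sum on every closed walk. Set
\[
W_0=1+2\max_e|c(e)|,\qquad W_i=2^{-i}W_0,\qquad s_i=W_i/\Gamma .
\]
We build a hierarchy of subgraphs of $G$, extract $B'$ from it, encode it, and finally turn it into frames.

\paragraph{The hierarchy.}
To \emph{decompose} a subgraph of $G$, we repeat the following while some strong component has a color at distance more than $\Delta$ from another of its colors, say $a$. Consider the elements whose color is in this component. For $j<\Delta$, let $V_j$ consist of those whose color is at distance $j$ from $a$, and let $V_\Delta$ consist of the rest. Take a thin $V_j$ and \emph{discard} its colors, that is, delete all arcs incident to them. No strong component now meets both $V_{<j}$ and $V_{>j}$. When the repetition ends, we fix a topological order of the strong components and delete the arcs between them. Every component of the result is strongly connected and has diameter at most $\Delta$.

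Let $G_0$ be a decomposition of $G$, and let $\phi_0=0$. We maintain that all $\phi_i$-costs in $G_i$ lie in $[-W_i,W_i]$. Call a closed walk in $G_i$ \emph{improving} if it has at most $H$ arcs and cost less than $-W_i$. We stop at the first index $J$ for which $G_J$ has an improving walk or $W_J<1/N$. Thus $J=N^{O(1)}$.

For $i<J$, no cycle of $G_i$ has mean cost less than $-s_i$. Otherwise, by averaging over the starting point, some walk of $(\Delta+1)\Gamma$ arcs around that cycle has $\phi_i$-cost less than $-(\Delta+1)W_i$. Closing it with at most $\Delta$ arcs gives an improving walk. Hence there is a potential $\phi_{i+1}$ such that all $\phi_{i+1}$-costs in $G_i$ are at least $-s_i$. We obtain $G_{i+1}$ from $G_i$ by deleting the arcs of $\phi_{i+1}$-cost more than $W_{i+1}$ and decomposing.

Charge each discarded set $V_j$ to the smaller of $V_{<j}$ and $V_{>j}$. An element pays at most $\lambda^{-4}$ each time, and the number of elements in its strong component is then at least halved. Over the whole construction, therefore, at most $n/\lambda^3$ elements have a discarded color.

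Write $\osc_X\theta=\max_X\theta-\min_X\theta$. Let $i<J$ and $i\le j\le J$. Along an arc of $G_j$, the function $\phi_{i+1}-\phi_j$ increases by the $\phi_j$-cost minus the $\phi_{i+1}$-cost, which is at most $W_j+s_i$. So every component $X$ of $G_j$ satisfies
\begin{equation}\label{eq:osc1}
\osc_X(\phi_{i+1}-\phi_j)\le\Delta(s_i+W_j).
\end{equation}

\paragraph{The basis $B'$.}
If $G_J$ has no improving walk, let $B'=B$. Otherwise, consider the subgraph of $G$ induced by the colors of one such walk, and add $W_J/H$ to the cost of every arc. This subgraph has a negative cycle. Choose one with the fewest arcs, say $(x_l,y_l)$ for $l\in\mathbb Z_h$, where $\kappa(y_l)=\kappa(x_{l+1})$. It visits distinct colors, so $h\le H$ and its $2h$ elements are distinct. Let $B'$ be obtained from $B$ by replacing every $x_l$ with $y_l$. Then
\begin{equation}\label{eq:gain}
g=c(B)-c(B')>W_J/H .
\end{equation}

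\begin{claim}
$B'\in\cC(F,B)$.
\end{claim}

\begin{claimproof}
The vector $\mathbf 1_{B'}-\mathbf 1_B$ is balanced, so it suffices to show that the matching $\{(x_l,y_l)\}$ is unique. Suppose that the pairs $(x_l,y_{\sigma(l)})$ are exchanges for a permutation $\sigma\ne\mathrm{id}$. None of them goes backwards in $F$, and the block indices of the $x_l$ and of the $y_l$ have the same sum. Thus all these pairs lie inside blocks and are arcs of $G$.

Let $a_j=c(y_j)-c(x_{j+1})+W_J/H$, so that $\sum_ja_j<0$. For each $l$ with $\sigma(l)\ne l$, the arc $(x_l,y_{\sigma(l)})$ and the arcs with indices $\sigma(l)+1,\dots,l-1$ form a cycle with fewer than $h$ arcs. Its shifted cost is $a_{\sigma(l)}+\dots+a_{l-1}$. Since $\sigma$ is a permutation, these cyclic intervals join up into closed walks around $\mathbb Z_h$, so they cover all indices equally often. One of the shorter cycles is therefore negative, a contradiction.
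\end{claimproof}

\paragraph{The advice.}
List the colors so that every component of every $G_i$ is an interval, and the components created in each decomposition appear in their topological order within the component they came from. For two adjacent colors, record the first $i$ that separates them. Record also $J$, the discarded colors, and the set $B\triangle B'$. This takes $O((m+H)\lambda)$ bits.

We cannot afford to record every $\phi_i$, so we approximate them. Ignoring directions, take a spanning forest of $G_J$ and extend it successively to spanning forests of $G_{J-1},\dots,G_0$. Record the element pairs of the final forest. They determine a potential $\psi$ that gives $\psi$-cost zero to all forest arcs and vanishes at the least color of each tree. Every component $X$ of $G_j$ is spanned by forest arcs of $G_j$, so
\begin{equation}\label{eq:osc2}
\osc_X(\phi_j-\psi)\le mW_j .
\end{equation}
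Let $t=3\lambda$, so that $W_{i+t}\le W_i/N^3$. For $j>J$, let $G_j$ have no arcs.

\begin{claim}\label{cl:encode}
Another $O(m\lambda^2)$ bits determine potentials $\hat\phi_1,\dots,\hat\phi_J$ such that, for all $i<J$,
\begin{enumerate}
\item[(i)] $\osc_X(\hat\phi_{i+1}-\phi_{i+1})\le4\Delta s_i$ for every component $X$ of $G_i$, and
\item[(ii)] $\hat\phi_{i+1}-\psi$ is constant on every component of $G_{i+t}$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Let $\theta=\phi_{i+1}-\psi$. Let $X$ be a component of $G_i$, let $X_1,\dots,X_r$ be the components of $G_{i+t}$ inside it, and pick $a_l\in X_l$. If $i+t>J$, the sets $X_l$ are singletons. In either case, \eqref{eq:osc1} and \eqref{eq:osc2} give
\[
\osc_{X_l}\theta\le\Delta s_i+(\Delta+m)W_{i+t}\le(\Delta+1)s_i,
\qquad
\osc_X\theta\le\Delta s_i+(\Delta+m)W_i\le N^2s_i .
\]
On $X_l$ set $\hat\phi_{i+1}=\psi+k_ls_i$, where $k_l=\lfloor(\theta(a_l)-\theta(a_1))/s_i\rfloor$. Then (ii) holds. Throughout $X$, the function $\hat\phi_{i+1}-\phi_{i+1}$ is within $(\Delta+2)s_i$ of $-\theta(a_1)$, which gives (i).

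As $k_1=0$, we record only $r-1$ integers for $X$, each of $O(\lambda)$ bits. If $G_i$ has $m_i$ components, the total number of integers is $\sum_{i<J}(m_{i+t}-m_i)\le tm$.
\end{claimproof}

Call step $i$ \emph{early} if $i\le J-t$. The next claim will let us keep the move to $B'$ intact in the early steps.

\begin{claim}\label{cl:protect}
Suppose that $B'\ne B$ and that step $i$ is early. Every arc $(x,y)$ of $G$ with $x,y\in B\triangle B'$ has $\hat\phi_{i+1}$-cost greater than $-2s_i/N$. The arcs $(x_l,y_l)$ also have $\hat\phi_{i+1}$-cost less than $2s_i/N$.
\end{claim}

\begin{claimproof}
The colors of $B\triangle B'$ lie in one component $X$ of $G_J$ and are never discarded. By Claim~\ref{cl:encode}(ii), the $\hat\phi_{i+1}$-costs in question equal the $\psi$-costs. An arc of $G$ with both ends in $X$ either belongs to $G_J$, or was deleted in some step $j<J$ because its $\phi_{j+1}$-cost exceeded $W_{j+1}$. In the first case its $\phi_J$-cost is at least $-W_J$. In the second case, by \eqref{eq:osc1}, it is at least $W_{j+1}-\Delta(s_j+W_J)\ge-\Delta W_J$. By \eqref{eq:osc2}, its $\psi$-cost is at least $-(\Delta+m)W_J\ge-2NW_J$.

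The arcs $(x_l,y_l)$ form a negative cycle of length at most $H$, so each has $\psi$-cost at most $2NHW_J$. Finally, $2NHW_J<2N^2W_J/\Gamma\le2s_i/N$.
\end{claimproof}

\paragraph{The frames.}
From the advice we compute successive refinements $F_0,\dots,F_J$ of $F$ with the following invariant. The basis $B$ fits $F_i$; the colors of each block lie in one component of $G_i$; every exchange of $B$ inside a block is an arc of $G_i$; and $\wid_{F_i}(c)\le W_i$.

To obtain $F_0$, freeze all elements whose color is discarded at any time. Then split each block by the components of $G_0$, in their topological order. The invariant holds.

In step $i$ we turn $F_i$ into $F_{i+1}$. Call $c_{\hat\phi_{i+1}}(e)$ the \emph{key} of $e$. By the invariant and Claim~\ref{cl:encode}(i), an exchange inside a block lowers the key by at most $5\Delta s_i$. While the keys of some block vary by more than $W_i/4$, we \emph{cut} that block as follows.
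\begin{enumerate}
\item Divide the range of its keys into $\Delta+1$ equal intervals. Each is longer than $W_i/(8\Delta)=16\Delta s_i$. Let $V_0,\dots,V_\Delta$ be the corresponding sets of elements, and take a thin $V_j$.
\item In the middle third of its interval, choose a point $\zeta$ at distance at least $s_i/N$ from all keys. This is possible because the keys exclude a set of length at most $2s_i$.
\item Freeze $V_j$, except that the elements of $B\triangle B'$ stay unfrozen if the step is early. Split the rest of the block into the elements with key below $\zeta$, followed by those with key above $\zeta$.
\end{enumerate}
Suppose that an exchange goes from the second part to the first. If one of its elements is outside $V_j$, it lowers the key by more than $5\Delta s_i$, which is impossible. Otherwise the step is early, both elements are in $B\triangle B'$, and the key drops by at least $2s_i/N$. This contradicts Claim~\ref{cl:protect}. So $B$ still fits the frame.

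After all cuts, every exchange inside a block has $\phi_{i+1}$-cost at most $W_i/4+4\Delta s_i\le W_{i+1}$, and its colors are not discarded. It is therefore still present when the topological order for $G_{i+1}$ is fixed. We split each block by the components of $G_{i+1}$ in this order, and the resulting frame $F_{i+1}$ satisfies the invariant.

Charge the elements frozen in a cut to the smaller of the two new blocks. As before, all cuts of all steps together freeze at most $n/\lambda^3$ elements. Thus every $F_i$ has Property~1.

If $B'\ne B$, let $F'=F_J$ and $F''=F_{\max\{0,J-t\}}$. By \eqref{eq:gain}, their widths are at most $W_J\le Hg$ and $2^tW_J\le8N^3Hg\le N^4g$, respectively. The frame $F''$ is built in early steps only. No pair $x_l,y_l$ is frozen in these steps or separated by a split into components, and by Claim~\ref{cl:protect} none is separated by a cut. Hence $B'\in\cC(F'',B)$.

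If $B'=B$, let $F'=F''=F_J$. Here $\wid_{F_J}(c)<1/N$ and $c$ is integral, so $c(z)=0$ for every balanced $z$. View each unfrozen element as an edge between its block and its color. In this bipartite multigraph, the alternating sum of $c$ on every cycle is zero. So $c(e)$ is a function of the color of $e$ plus a function of its block, and $\wid_{F_J}(c)=0$.
\end{proof}

\subsection{Deciding Half of the Elements}

We will move the basis inside a cell, and this changes its weight. We first save enough weight to pay for such moves. In this subsection, $u$ and $w$ have encoding size $N^{O(1)}$.

\begin{lemma}\label{lem:slack}
For every basis $B$ there are a frame $F_0$ and a similar basis $B_0$ that fits $F_0$, such that
\[
|B_0\setminus B|\le\lambda^{O(1)}\qquad\text{and}\qquad w(B)-w(B_0)\ge R\cdot\wid_{F_0}(w).
\]
The frame freezes at most $4n/\lambda^3$ elements and is computed in polynomial time from $m\lambda^{O(1)}$ bits of advice.
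\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:refine} to $B$, the one-block frame $(E)$, and $c=w$. This gives $B'$, $g$ and $F''$. If $g=0$, take $B_0=B$ and $F_0=F''$.

Otherwise, start with $S=B'$ and repeat the following. Apply Lemma~\ref{lem:refine} to $S$, the fixed frame $F''$, and $w$. We obtain a basis $S'$ with gain $g'$, and a refinement on which $w$ has width at most $Hg'$. If $RHg'\le w(B)-w(S)$, stop with $B_0=S$ and this refinement. If not, drop the refinement and replace $S$ by $S'$.

Each replacement multiplies $w(B)-w(S)$ by more than $1+1/(RH)$. All the bases lie in $\cC(F'',B)$, so $g\le w(B)-w(S)\le N^5g$ throughout. Hence there are $O(RH\lambda)$ replacements, each changing at most $H$ elements of $S$. Only $F''$ and the last refinement need advice.
\end{proof}

We also need a generic perturbation. Let $\ell=4\lambda+4$, and call a vector in $\{0,\pm1\}^E$ \emph{short} if it has between $1$ and $\ell$ nonzero entries.

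\begin{lemma}\label{lem:generic}
Given $\xi:E\to[0,1]^3$ of encoding size $N^{O(1)}$, one can compute in time $N^{O(\lambda)}$ a map $p:E\to N^{-4\ell}\mathbb Z^3$ with $p(e)-\xi(e)\in[0,1/N]^3$ for all $e$, such that $p(z_1),p(z_2),p(z_3)$ are linearly independent whenever $z_1,z_2,z_3$ are short and have disjoint supports.
\end{lemma}

\begin{proof}
For $d=1,2,3$ in turn, we choose the coordinate $p_d$ so that $\det(p_i(z_j))_{i,j\le d}\ne0$ for all short $z_1,\dots,z_d$ with disjoint supports. This determinant is linear in the numbers $p_d(e)$. By the condition for $d-1$, every element in the supports has a nonzero coefficient. Fix the numbers $p_d(e)$ one at a time. Each tuple excludes one value for the last of its elements. There are at most $(2N+1)^{3\ell}$ tuples and at least $N^{4\ell-1}$ candidates for each number, so a valid choice always remains.
\end{proof}

\begin{lemma}\label{lem:round}
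Let $n\ge48(m+\ell)$, and let $B$ be a basis. From $m\lambda^{O(1)}$ bits of advice one can compute, in time $N^{O(\lambda)}$, sets $D\subseteq D'\subseteq E$ with $|D'\setminus D|\le n/2$ and the following property. There is a basis $B'$ similar to $B$ with
\[
D\subseteq B'\subseteq D',\qquad w(B')\le w(B),\qquad |u(B')-u(B)|\le\lambda^{O(1)} .
\]
\end{lemma}

\begin{proof}
Take $F_0$ and $B_0$ from Lemma~\ref{lem:slack}. Compute $W=\wid_{F_0}(w)$ and a potential $\phi$ that attains it. For an element $e$ in a block $Q$, let $\bar w(e)=(w_\phi(e)-\min_Qw_\phi)/W$. Let $\bar w(e)=0$ if $e$ is frozen or $W=0$. Then $\bar w$ takes values in $[0,1]$, and
\begin{equation}\label{eq:wbar}
w(S)-w(B_0)=W\cdot\bigl(\bar w(S)-\bar w(B_0)\bigr)\qquad\text{for all }S\in\cC(F_0,B_0).
\end{equation}
Let $p$ be given by Lemma~\ref{lem:generic} for $\xi=(u,\bar w,0)$.

We perform $q=250\lambda^2$ steps. After $j$ steps we have a frame $F_j$, a basis $B_j$ that fits it, and vectors $f_1,\dots,f_j\in\mathbb Q^3$ with $\wid_{F_j}(f_i\cdot p)\le1$ for all $i\le j$. Define
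\[
A_j=\mathrm{Id}+\sum_{i\le j}f_if_i^{\mathsf T},\qquad \|d\|_{A_j}=\sqrt{d^{\mathsf T}A_jd}.
\]
Each coordinate of $p$ has width at most $2$. By Observation~\ref{obs:frame}, every $z$ that is balanced for $F_j$ satisfies
\begin{equation}\label{eq:norm}
\|p(z)\|_{A_j}\le\sqrt{12+j}\cdot\|z\|_1/2\le\lambda^2\|z\|_1/2 .
\end{equation}

\begin{claim}\label{cl:ball}
For $j<q$, one can choose $B_{j+1}\in\cC(F_j,B_j)$, a vector $f_{j+1}$ of $O(\lambda^2)$ bits, and a frame $F_{j+1}$ given by one application of Lemma~\ref{lem:refine}, so that the conditions above hold for $j+1$. Moreover, $\det A_{j+1}/\det A_j\in[3/2,3]$, and $p(B_{j+1})$ differs from $p(B_j)$ by at most $\rho$ in each of the first two coordinates.
\end{claim}

\begin{claimproof}
Consider the finitely many points $p(S)$ with $S\in\cC(F_j,B_j)$. Choose the largest $\tau\ge0$ for which the closed $A_j$-ball of radius $\rho$ around $o=p(B_j)-(0,0,\tau)$ contains one of them, say $p(B_{j+1})$. Since $A_j\succeq\mathrm{Id}$, the first two coordinates change by at most $\rho$. By the maximality of $\tau$, none of the points lies in the interior of the ball.

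Let $\nu=A_j(p(B_{j+1})-o)/\rho$, so that $\nu^{\mathsf T}A_j^{-1}\nu=1$. Take $S$ in the cell with $|S\setminus B_{j+1}|\le H$, and let $d=p(S)-p(B_{j+1})$. Then
\[
\rho^2\le\|p(S)-o\|_{A_j}^2=\rho^2+2\rho\,\nu\cdot d+\|d\|_{A_j}^2 .
\]
By \eqref{eq:norm}, we get $\nu\cdot d\ge-\lambda^4H^2/(2\rho)=-1/(2H)$. Let $f=f_{j+1}$ be $\nu$ with each coordinate rounded to the nearest multiple of $1/N$. Then $\|f-\nu\|_2\le1/N$ and $\|d\|_2\le\lambda^2H$, so $f\cdot d\ge-1/H$.

Now apply Lemma~\ref{lem:refine} to $B_{j+1}$, $F_j$ and $c=f\cdot p$. We have just shown that the gain is at most $1/H$. So $f\cdot p$ has width at most $1$ on the frame $F_{j+1}=F'$. Finally,
\[
\det A_{j+1}/\det A_j=1+f^{\mathsf T}A_j^{-1}f,\qquad (1-1/N)^2\le f^{\mathsf T}A_j^{-1}f\le(1+1/N)^2 .
\]
This gives the bounds on the ratio. It also gives $\|f\|_2^2\le2\det A_j\le2\cdot3^j$, so $f$ has $O(\lambda^2)$ bits.
\end{claimproof}

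Let $B'=B_q$, which lies in $\cC(F_0,B_0)$. For every set $S$ we have $p(S)-\xi(S)\in[0,1]^3$. So by Claim~\ref{cl:ball}, each of $u$ and $\bar w$ changes by at most $q\rho+1\le R$ between $B_0$ and $B'$. Lemma~\ref{lem:slack} and \eqref{eq:wbar} now give $w(B')\le w(B)$ and $|u(B')-u(B)|\le\lambda^{O(1)}$. The frame $F_q$ is computed from $m\lambda^{O(1)}$ bits of advice, which include the vectors $f_j$. The bases $B_j$ are not recorded.

\begin{claim}\label{cl:singletons}
At most $6m+3\ell$ elements lie in blocks of $F_q$ of size at least two.
\end{claim}

\begin{claimproof}
Otherwise we can form $2m+\ell$ disjoint pairs of elements, each inside a block. View each pair as an edge between its two colors. A multigraph with $m$ vertices and at least $2m$ edges has a subgraph of minimum degree three, and hence a cycle of length at most $2\lambda+2=\ell/2$. Loops and parallel edges count as cycles. So we can remove three such cycles one after another. Orient each cycle, and put $-1$ on the tail element and $+1$ on the head element of each pair. This gives short balanced vectors $z_1,z_2,z_3$ with disjoint supports.

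By Lemma~\ref{lem:generic}, the determinant of $p(z_1),p(z_2),p(z_3)$ has absolute value at least $N^{-12\ell}$. Hadamard's inequality and \eqref{eq:norm} give $\sqrt{\det A_q}\cdot N^{-12\ell}\le(\lambda^2\ell)^3$. Since $\ell\le5\lambda$, it follows that $\det A_q<2^{125\lambda^2}$. But $\det A_q\ge(3/2)^q\ge2^{125\lambda^2}$ by Claim~\ref{cl:ball}.
\end{claimproof}

Freeze the elements counted in Claim~\ref{cl:singletons}. The frozen set $Y$ now satisfies
\[
|Y|\le(q+2)\cdot2n/\lambda^3+6m+3\ell\le n/4 .
\]
The remaining blocks are singletons $e_1,\dots,e_r$, and $B'$ fits this frame. Let $D$ be the set of all $e_i$ that are not spanned by $Y\cup\{e_1,\dots,e_{i-1}\}$. Let $D^+$ be the set of all $e_i$ that are not spanned by $\{e_1,\dots,e_{i-1}\}$, and let $D'=D^+\cup Y$.

Every $e_i\notin B'$ is spanned by $B'\cap(Y\cup\{e_1,\dots,e_{i-1}\})$, so $D\subseteq B'$. For the same reason, if $e_i\in B'$ then $B'-e_i$ spans $e_1,\dots,e_{i-1}$, so $e_i\in D^+$. Thus $B'\subseteq D'$. Finally, $|D^+|\le\rank(E)$ and $|D|=\rank(E)-\rank(Y)$. Hence $|D'\setminus D|\le2|Y|\le n/2$.
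\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Frank and Tardos \cite{FT87} compute in polynomial time an integral weight function of encoding size $N^{O(1)}$ that has the same sign as $w$ on every vector in $\{0,\pm1\}^E$. Replace $w$ by it. Round $u$ down to multiples of $1/N$, which changes the value of any set by at most $1$.

Given $B$, apply Lemma~\ref{lem:round}, contract $D$, delete $E\setminus D'$, and continue with the basis $B'\setminus D$ of the resulting minor. After at most $\lambda$ rounds, fewer than $48(m+\ell)$ elements remain, and the advice spends one bit on each. The resulting basis of the original matroid is similar to $B$, is no heavier, and has $u$-value within $\lambda^{O(1)}$ of $u(B)$.

The whole procedure reads $m\lambda^{O(1)}$ bits and takes time $N^{O(\lambda)}$. We run it on every advice string, drop the runs that fail or exceed this time, and list all the bases obtained.
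\end{proof}

\section{A Faster Scheme for Matroid Optimization with a Linear Constraint}\label{sec:scheme}

In this section we use Theorem~\ref{thm:color} to prove Theorem~\ref{thm:main}(b). We assume that $1/\eps$ is an integer and at least $100$, and we first bring all MOL problems to one form.

If $\cF=\IS$, take the direct sum of $M$ with $\rank(E)$ free elements of value and weight zero, and truncate it to the original rank. The bases of the new matroid restrict to exactly the independent sets of $M$. If $\triangleleft$ is $\ge$, negate $w$ and $L$. Scale $w$ and $L$ to integers. For the ground set $\{e_1,\dots,e_n\}$, replace $w(e_i)$ by $2^{n+1}w(e_i)+2^i$ and $L$ by $2^{n+1}(L+1)-1$. This preserves the solutions and gives distinct sets distinct weights. A solution is now a basis $S$ with $w(S)\le L$.

The lightest basis tells us whether a solution exists. If $\OPT=0$, then either this basis or the lightest basis of minimum value is optimal, and we keep both as candidates. Otherwise, one of the numbers $2^jv(e)$, with $e\in E$ and $0\le j\le\lceil\log n\rceil$, lies in $[\OPT,2\,\OPT]$. By trying all of them and rescaling $v$, we may assume that $1/2\le\OPT\le1$.

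\begin{lemma}\label{lem:kernel}
In time $(|I|/\eps)^{O(1)}$ one can list pairs of sets $D\subseteq D'$ with $|D'\setminus D|\le12\eps^{-5}$, such that for some listed pair there is a solution $B$ with $D\subseteq B\subseteq D'$ and $|v(B)-\OPT|\le4\eps$.
\end{lemma}

We first derive the scheme from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $N=12\eps^{-5}$ and $\delta=\eps/\lceil\log^CN\rceil$, with $C$ as in Theorem~\ref{thm:color}. For each pair $(D,D')$ of Lemma~\ref{lem:kernel}, call an element of $D'\setminus D$ \emph{large} if its value exceeds $\sqrt\eps$. For each set $X$ of at most $2/\sqrt\eps$ large elements, do the following.
\begin{enumerate}
\item Contract $D\cup X$. Delete $E\setminus D'$ and the other large elements.
\item Give each remaining element $e$ the color $1+\lfloor v(e)/\delta\rfloor$, and let $u(e)$ be the fractional part of $v(e)/\delta$.
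\item Run the algorithm of Theorem~\ref{thm:color}. Add $D\cup X$ to each listed basis to form a candidate.
\end{enumerate}
Return the best candidate that is a solution.

There are at most $(N+1)^{2/\sqrt\eps}$ sets $X$ and at most $1+\sqrt\eps/\delta=\eps^{-1/2}\log^{O(1)}(1/\eps)$ colors. This gives the stated running time.

Let $B$ be the solution from Lemma~\ref{lem:kernel}. Since $v(B)\le2$, its set of large elements is one of the sets $X$. For this choice, Theorem~\ref{thm:color} yields a candidate basis $B'$ with $w(B')\le w(B)\le L$. The color counts agree, so $|v(B')-v(B)|\le\delta\log^CN\le\eps$. Hence $|v(B')-\OPT|\le5\eps\le10\eps\cdot\OPT$, and $B'$ is $(1+20\eps)$-approximate. Rescaling $\eps$ completes the proof.
\end{proof}

The \emph{greedy basis} of an ordered set consists of its elements that are not spanned by the earlier ones. Transposing two adjacent elements changes it by at most one exchange. Contracting $k$ elements outside the set replaces it by a subset with at most $k$ fewer elements.

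\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $E_0=\{e:v(e)\le\eps\}$. Let $\chi=1$ for minimization and $\chi=-1$ for maximization. Sort $E_0$ by $(1-\theta)w+\theta\chi v$ as $\theta$ moves from $0$ to $1$. This gives a sequence of $O(n^2)$ orders in which consecutive orders differ by an adjacent transposition. Each order is sorted for some $\theta$, the first for $\theta=0$ and the last for $\theta=1$. We compute at most one pair $(D,D')$ for each order.

\begin{claim}\label{cl:order}
For one of these orders, the greedy basis $T$ of $E_0$ has the following property. There is a solution $B_1$ with $|v(B_1)-\OPT|\le\eps$, $B_1\cap E_0\subseteq T$ and $|T\setminus B_1|\le1/\eps$.
\end{claim}

\begin{claimproof}
Write an optimal solution as $X\cup S^*$, where $S^*\subseteq E_0$ and $X\cap E_0=\emptyset$. Then $|X|\le1/\eps$. Let $S_i$ be the greedy basis of $E_0$ in $M/X$ for the $i$-th order. Take the last $i$ with $w(S_i)\le w(S^*)$. It exists, because the first order is sorted by weight.

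If $i$ is the last order, then $\chi v(S_i)\le\chi v(S^*)$. Otherwise, $S_{i+1}$ is heavier than $S^*$ and minimizes $(1-\theta)w+\theta\chi v$ for some $\theta$. This forces $\chi v(S_{i+1})\le\chi v(S^*)$, and so $\chi v(S_i)\le\chi v(S^*)+\eps$. In both cases $B_1=X\cup S_i$ has the required properties.
\end{claimproof}

Fix this order. Let $Z=\{e\in T:v(e)\le\eps^2\}$ and $U=\{e\in E:\eps^2<v(e)\le2\}$. Then $B_1\subseteq Z\cup U$, and we restrict the matroid to this set. Moreover, $|B_1\cap U|\le k$, where $k=2\eps^{-2}$. Partition $U$ into at most $3\eps^{-3}$ groups $U_j$ according to $\lfloor v(e)/\eps^3\rfloor$.

Let $B$ be the lightest basis with $|B\cap U_j|=|B_1\cap U_j|$ for all $j$. It is a solution. The bases $B$ and $B_1$ omit equally many elements of $Z$, and at most $1/\eps$ of them. Therefore
\[
|v(B)-v(B_1)|\le\eps^2/\eps+k\eps^3=3\eps .
\]

By Edmonds' theorem, the intersection of two matroid base polytopes is integral \cite[Section~41.4]{Sc03}. So $B$ is the unique optimum of the linear program that minimizes $w$ over the base polytope subject to the group counts. By strict complementarity, there are multipliers $\tau_j$ such that $B$ is the unique lightest basis after $\tau_j$ is added to the weights in $U_j$, for all $j$. Hence $B$ is the greedy basis for every order that is sorted by these shifted weights.

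For a real $\tau$, sort $Z\cup U_j$ by weight after adding $\tau$ on $U_j$, with ties broken in favor of $Z$. Let $K_j(\tau)$ be the part of its greedy basis that lies in $U_j$. These sets grow as $\tau$ decreases, and only $O(n^2)$ orders arise. Let $K_j$ be the largest of them that has at most $k$ elements. If there is none, we skip the current order of $E_0$.

For $\tau=\tau_j$, the greedy basis of $Z\cup U_j$ contains $B\cap(Z\cup U_j)$. Thus $B\cap U_j\subseteq K_j(\tau_j)$ and $|K_j(\tau_j)|\le|B|-|B\cap Z|\le k$. So the order of Claim~\ref{cl:order} is not skipped, and $B\cap U_j\subseteq K_j$.

Let $K=\bigcup_jK_j$ and $D'=Z\cup K$. Then $B\subseteq D'$ and $|K|\le6\eps^{-5}$. Let $D$ be the greedy basis of $Z$ in $M/K$, in the order of weight. Every element of $Z\setminus B$ is spanned by $K$ and the lighter elements of $Z$, so $D\subseteq B$. As $Z$ is independent, $|D|\ge|Z|-|K|$. Hence $|D'\setminus D|\le2|K|\le12\eps^{-5}$.
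\end{proof}

\section{Lower Bounds in the Oracle and Standard Models}\label{sec:lower}

For $S\subseteq[n]$, let $\ssum(S)=\sum_{e\in S}e$. Fix $k\in[n]$ and $\alpha\in[nk]$, and call $S$ \emph{exact} if $|S|=k$ and $\ssum(S)=\alpha$. For $\Pi\subseteq2^{[n]}$, take all subsets of $[n]$ of size at most $k$, except the exact sets that are not in $\Pi$. Doron-Arad, Kulik and Shachnai \cite{DKS24} show that these are the independent sets of a matroid, the \emph{$\Pi$-matroid} $M_{n,k,\alpha}(\Pi)$.

Their reduction adds a large constant to every value, in order to force $|S|=k$. The following instances on $M_{n,k,\alpha}(\Pi)$ avoid this.
\begin{center}
\begin{tabular}{lccc}
\toprule
$P$ & $v(e)$ & $w(e)$ & $L$\\
\midrule
$(\max,\cF,\le)$ & $e+1$ & $e$ & $\alpha$\\
$(\max,\cF,\ge)$ & $e+1$ & $n-e$ & $nk-\alpha$\\
$(\min,\cF,\ge)$ & $e$ & $e+1$ & $\alpha+k$\\
$(\min,\bases,\le)$ & $e$ & $n-e$ & $nk-\alpha$\\
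\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:exact}
Let $P\in\cQ$. If $\Pi$ contains an exact set and $\eps(\alpha+k)<1$, then every $(1+\eps)$-approximate solution of the above instance is an exact set in $\Pi$.
\end{lemma}

\begin{proof}
An exact set in $\Pi$ is a basis of weight $L$, and hence a solution. Let $S$ be any solution, so that $|S|\le k$. In the first two rows the constraint implies $\ssum(S)\le\alpha$, and thus $v(S)=\ssum(S)+|S|\le\alpha+k$. In the third row it gives $v(S)=\ssum(S)\ge\alpha+k-|S|\ge\alpha$. In the last row $|S|=k$, and the constraint gives $v(S)\ge\alpha$.

In every row, the final bound is attained only by exact sets. Values are integers and $\eps\cdot\OPT<1$, so every $(1+\eps)$-approximate solution is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $n=\alpha$ be the largest integer with $n+\sqrt{2n}<1/\eps$, so that $n=(1-o(1))/\eps$. The number of partitions of $n$ into distinct parts is $\exp((1-o(1))\pi\sqrt{n/3})$ \cite{HR18}, and each has at most $\sqrt{2n}$ parts. So for some $k\le\sqrt{2n}$, the family $\mathcal E$ of exact sets has size $\exp((\pi/\sqrt3-o(1))\eps^{-1/2})$.

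Suppose that an algorithm makes at most $q$ queries on each instance with $\Pi=\{S\}$ and $S\in\mathcal E$. By Lemma~\ref{lem:exact}, it must output $S$ with probability at least $1/2$. Fix its random bits and run it with the oracle for $\Pi=\emptyset$, stopping it if it attempts more than $q$ queries. This run queries or outputs at most $q+1$ sets. The oracles for $\emptyset$ and for $\{S\}$ differ only on $S$. So if $S$ is not among these sets, the run for $\Pi=\{S\}$ is the same and does not output $S$.

For a uniformly random $S\in\mathcal E$, the success probability is therefore at most $(q+1)/|\mathcal E|$. Hence $q\ge|\mathcal E|/2-1$.
\end{proof}

The scheme of Theorem~\ref{thm:main}(b) applies to every encoding of matroids in which independence can be tested in polynomial time. One such class consists of the \emph{SAT-matroids} of \cite{DKS24}. The input is a CNF formula on $n$ variables together with $k$ and $\alpha$, and $\Pi$ consists of the sets of true variables of its satisfying assignments. The Exponential Time Hypothesis (ETH) \cite{IP01} implies that 3-SAT on $n$ variables cannot be solved in time $2^{o(n)}$.

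\begin{theorem}
Assume ETH, and let $P\in\cQ$. Then $P$-\textnormal{MOL} on SAT-matroids has no deterministic approximation scheme with running time $2^{o(1/\sqrt\eps)}\cdot|I|^{O(1)}$.
\end{theorem}

\begin{proof}
Given a 3-CNF formula on $n$ variables, run the scheme with $\eps=1/(3n^2)$ on the above instances for all $k\in[n]$ and $\alpha\in[nk]$. By Lemma~\ref{lem:exact}, the formula is satisfiable exactly when the empty set or one of the outputs gives a satisfying assignment. This would decide 3-SAT in time $2^{o(n)}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the best dependence on $\eps$ in an approximation scheme for a non-trivial MOL problem is $2^{\tilde\Theta(1/\sqrt\eps)}$. This holds for deterministic and randomized algorithms alike, and with arbitrary rational values and weights.

Our bounds leave a polylogarithmic gap in the exponent, and the power of the logarithm in our proof is large. We expect the answer to be $2^{\Theta(1/\sqrt\eps)}$, but we have not proved this. Our scheme loses logarithmic factors in the decompositions, and already in the enumeration of the large elements. Removing them seems to require moves that preserve the total value without preserving the color counts. For exact labels, such moves are provided by \cite{LOX26}.

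Two other questions remain. The lower bound holds for \textsc{budgeted matroid intersection}, but the scheme does not extend to it directly, since the colors already play the role of a second matroid. Also, our lower bounds do not apply to graphic or linear matroids, so \textsc{constrained minimum spanning tree} may still have a Fully PTAS.

\end{document}
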